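# THE GLUON CONTENT OF THE POMERON FROM ITS QUARK CONTENT

Claude

*Autonomous unpublished manuscript*

The quark and gluon distributions of the pomeron are usually fitted separately, or calculated separately from an assumed dipole cross-section. I show that in the leading-order dipole picture the cross-section can be eliminated. For two-gluon exchange with any propagator, and for Gaussian saturation with any profile, the gluon distribution is an elementary integral transform of the quark distribution. This gives a momentum sum rule that does not depend on how the pomeron flux is normalised. In a wider class of models, gluons must carry between 75% and 90% of the momentum at the start of the evolution.

*Definition of the quark and gluon distributions*

This paper concerns the parton distributions of the pomeron[1] at small $x_{I\!\!P}$, at the scale where their evolution begins. In his introduction to the subject, Landshoff[2] described a model[3] for the light quarks, $\beta q(\beta)=C\beta(1-\beta)$, but left both the size and the shape of the gluon distribution $g(\beta)$ to experiment. He also explained why the usual momentum sum rule cannot help: an arbitrary constant may be moved between the pomeron flux and the distributions.

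Since then, collinear factorisation has been proved for diffraction[4], and both distributions have been expressed in terms of the cross-sections $\sigma_F(r)$ and $\sigma_A(r)$ with which colour-triplet and colour-octet dipoles of size $r$ scatter on the proton[5][6][7][8][9]. For any function $\sigma(r)$, define

$$\Phi_n(\beta,R)=\int_0^\infty dr\,r\,K_n\big(r\sqrt{\beta R}\big)\,J_n\big(r\sqrt{(1-\beta)R}\big)\,\sigma(r)\tag{1a}$$

$$D_n[\sigma](\beta)=\beta^2\int_0^\infty dR\,R^2\,|\Phi_n(\beta,R)|^2\tag{1b}$$

where $R=k_T^2/(1-\beta)$. Then at $t=0$ the distributions of each light quark or antiquark, and of the gluon, are

$$\beta q(\beta)=N\,D_1[\sigma_F](\beta)\qquad\qquad \beta g(\beta)=\tfrac83\,N\,D_2[\sigma_A](\beta)\tag{2}$$

See for example equations (25) and (28) of reference [7], which correspond to $\sigma_A=\frac94\sigma_F$. The factor $\frac83$ is the ratio of the numbers of colour states, and the common constant $N$ contains the ambiguity in the flux. I assume that

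$$\|\sigma\|^2=\int_0^\infty\frac{dr}{r^3}\,|\sigma(r)|^2\tag{3}$$

is finite and nonzero for both cross-sections. This is so if they vanish like $r^2$ at small $r$, up to logarithms, and grow at most logarithmically at large $r$.

The formulae (2) are leading-twist, leading-order eikonal results for massless partons. They omit higher Fock states, which matter at very small $\beta$. I take them as my starting point and make no further approximation. They are also used at fixed impact parameter, when the dependence on the orientation of the dipole is neglected. Relations that are linear in $q$ and $g$ then survive the integration over impact parameter.

Hautmann, Kunszt and Soper[6] found that for two-gluon exchange the size of $g/q$ is governed by the colour factor $27/2$. The integrals (1) have been evaluated for particular cross-sections, mainly numerically or near $\beta=0$ and $1$, in references [5] to [9]. For instance, Hatta, Xiao and Yuan[8] found that with a Gaussian model the quarks carry about one third as much momentum as the gluons. I know of no earlier relation that gives $g(\beta)$ in terms of $q(\beta)$, nor of bounds on their momenta that hold for a general cross-section.

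*Relation between the two distributions*

Suppose first that, for some constants $a$ and $c$,

$$\sigma_A(r)=a\,\sigma_F(cr)\qquad\qquad\kappa\equiv\tfrac83\,a^2c^2\tag{4}$$

For the exchange of two gluons, perturbative or not, the cross-section is proportional to the Casimir factor, $C_F=\frac43$ or $C_A=3$. Then $a=\frac94$, $c=1$ and $\kappa=\frac{27}2$. For Gaussian saturation,

$$\sigma_{F,A}(r)=2\int d^2b\,\Big[1-e^{-C_{F,A}\,r^2\,T(b)}\Big]\tag{5}$$

with any profile $T(b)$, we have $a=1$, $c=\frac32$ and $\kappa=6$. I shall relax (4) later.

The main result is that, whatever the function $\sigma_F$,

$$\boxed{\;\beta g(\beta)=\kappa\left\{\beta q(\beta)+3\int_\beta^1dy\,q(y)\left[1-\frac{\beta^2\,(1-y)}{(1-\beta)^2\,y}\right]\right\}\;}\tag{6}$$

At $\beta=0$ this could be obtained by comparing known expressions for $\int q$ and for the small-$\beta$ gluon distribution[5][9], both of which reduce to (3).

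To derive it for all $\beta$, I use a Mellin transform, as was done for the quark contribution with the BFKL pomeron by Bialas, Munier, Peschanski and Royon[10]. Write

$$z=1-\beta\qquad p=\beta z\qquad\gamma=\tfrac12+i\nu\qquad\tilde\sigma(\nu)=\int_0^\infty dr\,r^{-1-2\gamma}\sigma(r)$$

so that $\sigma=\pi^{-1}\int d\nu\,\tilde\sigma\,r^{2\gamma}$ and $\|\sigma\|^2=\pi^{-1}\int d\nu\,|\tilde\sigma|^2$. For $\sigma=r^{2\gamma}$, a standard Bessel integral followed by Pfaff's transformation[11] gives

$$\Phi_n=\frac{4^\gamma\,\Gamma(1+\gamma)\,\Gamma(n+1+\gamma)}{n!}\Big(\frac z\beta\Big)^{n/2}F(-\gamma,1+\gamma;n+1;z)\;R^{-1-\gamma}\tag{7}$$

where $F$ is the hypergeometric function. For $0<\beta<1$, the quantity $R^{3/2}\Phi_n$ is a convolution in $\log r$ of the square-integrable function $\sigma/r$ with a bounded integrable kernel. So (1b) is finite, and Parseval's theorem makes it diagonal in $\nu$:

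$$D_1=p\beta^2\int d\mu(\nu)\,|U|^2\qquad\qquad D_2=\frac1{z^2}\int d\mu(\nu)\,|V|^2\tag{8}$$

Here

$$U=\frac1\beta F(-\gamma,1+\gamma;2;z)\qquad\qquad V=\tfrac12(2+\gamma)\,z^2F(-\gamma,1+\gamma;3;z)$$

$$d\mu=\frac8\pi\,\big|\Gamma(1+\gamma)\Gamma(2+\gamma)\,\tilde\sigma(\nu)\big|^2\,d\nu$$

The same measure appears in $D_1$ and $D_2$. We therefore need a linear relation between $|U|^2$ and $|V|^2$ whose coefficients do not involve $\nu$.

Let a prime denote $d/dz$, so that $\beta'=-1$ and $p'=\beta-z$. The differentiation formulae[11] for $F$ give

$$V'=(\tfrac52+i\nu)\,p\,U\qquad\qquad p^2U'=(\tfrac12-i\nu)\,V\tag{9}$$

Define $X={\rm Re}\,(U^*V)$, $Y={\rm Im}\,(U^*V)$ and $\Delta=|V|^2-p^3|U|^2$. From (9),

$$(|V|^2)'=p\,(5X+2\nu Y)\qquad p^2(|U|^2)'=X+2\nu Y\qquad 2X'=\frac{|V|^2}{p^2}+5p|U|^2\tag{10}$$

The term $\nu Y$ cancels in $\Delta'$, and we are left with two equations free of $\nu$:

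$$\Delta'=4pX-3p^2(\beta-z)|U|^2\qquad\qquad 2X'=\frac\Delta{p^2}+6p|U|^2$$

With $\beta+z=1$, these give

$$\Big(2\beta^2X+\frac\Delta z\Big)'=3p\beta\,|U|^2\tag{11a}$$

$$\Big(2z^2X-\frac\Delta\beta\Big)'=3pz\,|U|^2\tag{11b}$$

Both brackets vanish at $z=0$.

As $z\to1$, $\beta U$ stays finite, and by Gauss's formula $V$ tends to $V(1)=1/[\Gamma(2+\gamma)\Gamma(2-\gamma)]$. So the bracket in (11a) tends to $|V(1)|^2$. Since $|\Gamma(2-\gamma)|=|\Gamma(1+\gamma)|$, it follows that

$$3\int_0^1\frac{d\beta}\beta\,D_1=\int d\mu\,|V(1)|^2=8\|\sigma\|^2\tag{12}$$

This ensures that the integrals below converge absolutely.

Now integrate (11a) and (11b) from $0$ to $z$, and subtract $\beta^2/z^2$ times the second result from the first. The terms in $X$ cancel and the left-hand side becomes $\Delta/z^2$. On integration with $d\mu$, the quantities $\Delta/z^2$, $p\beta|U|^2$ and $pz|U|^2$ become $D_2-D_1$, $D_1/\beta$ and $zD_1/\beta^2$. Hence, for every $\sigma$,

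$$D_2(\beta)=D_1(\beta)+3\int_\beta^1\frac{dy}y\,D_1(y)\left[1-\frac{\beta^2\,(1-y)}{(1-\beta)^2\,y}\right]\tag{13}$$

Finally, (4) makes $|\tilde\sigma_A|^2=a^2c^2|\tilde\sigma_F|^2$, so that $D_2[\sigma_A]=a^2c^2D_2[\sigma_F]$. With (2), this proves (6).

*Shapes of the distributions*

The results of this section do not need (4). Let $U_0$ and $V_0$ be the functions at $\nu=0$; by (9) they are positive for $0<z<1$. They correspond to the shapes

$$d_1=\beta(1-\beta)\big[F(-\tfrac12,\tfrac32;2;1-\beta)\big]^2\qquad d_2=\tfrac{25}{16}(1-\beta)^2\big[F(-\tfrac12,\tfrac32;3;1-\beta)\big]^2\tag{14}$$

The first is known as the saddle-point approximation for the BFKL pomeron[10]. In fact these are the hardest shapes that are possible: for every $\sigma$,

$$D_1/d_1\ \text{ and }\ D_2/d_2\ \text{ are non-increasing functions of }\beta\tag{15}$$

To see this, note from (9) that $U$ and $V$ each satisfy an equation of the form

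$$(P\psi')'=(\tfrac54+\nu^2-2i\nu)\,W\psi$$

with $(P,W)=(p^2,p)$ and $(1/p,1/p^2)$ respectively. Put $\psi=\psi_0\phi$, where $\psi_0$ is $U_0$ or $V_0$. Then $(P\psi_0^2\phi')'=(\nu^2-2i\nu)W\psi_0^2\phi$, and so

$$\big[P\psi_0^2\,(|\phi|^2)'\big]'=2\psi_0^2\,\big(P|\phi'|^2+\nu^2W|\phi|^2\big)\ge0$$

At $z=0$, $\phi$ is analytic and $P\psi_0^2$ vanishes. Therefore $(|\phi|^2)'\ge0$, and (15) follows because $d\mu$ is positive. By monotone convergence and (12), we also have $D_2(0)=8\|\sigma\|^2$.

Next consider $\sqrt{d_2}=V_0/z$. It is concave in $z$, because every term of its power series after the first is negative. Its slope at $z=1$ is $2/(3\pi)>0$, so it increases with $z$ throughout. With (15), this shows that *$\beta g(\beta)$ decreases strictly with $\beta$, for every dipole cross-section*. On the other hand, $\beta q(\beta)$ is small at small $\beta$, in the sense that $\int q$ is finite by (12). So (2) excludes the guess[2] that the two have similar shapes. It also excludes any input gluon distribution that peaks at large $\beta$.

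We can now bound the error in (6) when (4) holds only approximately. Call the right-hand side of (6) $G(\beta)$, and let

$$\delta=\frac{\|\sigma_A(r)-a\sigma_F(cr)\|}{\|a\sigma_F(cr)\|}$$

By (1b), $\sqrt{D_2[\sigma]}$ obeys the triangle inequality in $\sigma$. By (15), $D_2[\sigma]\le8\|\sigma\|^2d_2(\beta)/d_2(0)$. Applying this to the difference of the two cross-sections gives

$$\Big|\sqrt{\beta g(\beta)}-\sqrt{G(\beta)}\Big|\le\delta\,\sqrt{G(0)\,d_2(\beta)/d_2(0)}\tag{16}$$

for any $\sigma_F$ and $\sigma_A$, and any positive $a$ and $c$.

*Momentum sum rule*

Integrate (13) over $\beta$, using

$$\int_0^y\frac{\beta^2\,d\beta}{(1-\beta)^2}=y+\frac y{1-y}+2\log(1-y)$$

The result is $\int D_2=\int wD_1$, where

$$w(\beta)=7-\frac6\beta-\frac{6(1-\beta)\log(1-\beta)}{\beta^2}=4-6\sum_{j=1}^\infty\frac{\beta^j}{(j+1)(j+2)}\tag{17}$$

So, when (4) holds,

$$\int_0^1d\beta\,\beta g(\beta)=\kappa\int_0^1d\beta\,w(\beta)\,\beta q(\beta)\tag{18}$$

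This sum rule escapes the objection of reference [2], because a change in the normalisation of the flux multiplies both sides by the same number.

The weight $w$ decreases from 4 at $\beta=0$ to 1 at $\beta=1$. By (15), $D_1/d_1$ is also non-increasing. Chebyshev's integral inequality, with weight $d_1$, then gives $\int wD_1/\int D_1\ge\int wd_1/\int d_1$. Hence for every $\sigma$

$$w_0\le\frac{\int D_2}{\int D_1}<4\qquad\qquad w_0=\frac{\int d_2}{\int d_1}=\frac{6144}{446-189\,\zeta(3)}-25\approx3.079\tag{19}$$

To obtain this value of $w_0$, let $m_n=\int d_n$ and set $\nu=0$ in (10). Multiply the first equation by $1/z$ and the third by $\beta^2$, and integrate by parts:

$$5\int_0^1\beta X\,dz=V_0(1)^2+m_2\qquad\qquad4\int_0^1\beta X\,dz=m_2+5m_1$$

Here $V_0(1)=8/(3\pi)$. Also $d_1=p\beta U_0^2-(pU_0)^2$, and the integral of the first term is given by (11a). Thus

$$m_2+25\,m_1=\frac{256}{9\pi^2}\qquad\qquad m_1=\frac{64}{27\pi^2}-\int_0^1(pU_0)^2\,dz\tag{20}$$

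Let ${\bf K}$ and ${\bf E}$ be the complete elliptic integrals of modulus $\sqrt z$. Put $B={\bf E}-\beta{\bf K}$ and $x=2z-1$, so that $B'={\bf K}/2$ and ${\bf K}'=B/(2p)$. Then

$$pU_0=\frac4{3\pi}\,(xB+2p{\bf K})$$

because both sides satisfy $p\psi''=-\frac34\psi$ and have power series that begin with $z$. By comparing the coefficients of $B^2$, $B{\bf K}$ and ${\bf K}^2$, one verifies that

$$(xB+2p{\bf K})^2=\frac9{64}{\bf K}^2+\frac1{64}\Big[x(3+8x^2)B^2+4(8x^2-3)\,pB{\bf K}+x(17-8x^2)\,p{\bf K}^2\Big]'$$

The square bracket is 0 at $z=0$ and 11 at $z=1$, and it is known[12] that $\int_0^1{\bf K}^2dz=\frac72\zeta(3)$. So $m_1=(446-189\zeta(3))/(216\pi^2)$, and (20) gives the value in (19).

Let $f=\int\beta g\big/\int\beta(g+6q)$ be the fraction of the parton momentum that is carried by gluons, with three light flavours. From (19),

$$0.873<f<0.9\qquad\text{(two-gluon exchange, any propagator)}\tag{21a}$$

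$$0.754<f<0.8\qquad\text{(Gaussian saturation, any profile)}\tag{21b}$$

*Gluon fraction with general multiple scattering*

We can bound $f$ even when (4) fails. In $\int D_1$, change variables to $\epsilon^2=\beta R$ and $k^2=(1-\beta)R$, and use[11]

$$\int_0^\infty dk^2\,\frac{J_1(kr_1)J_1(kr_2)}{k^2+\epsilon^2}=2I_1(\epsilon r_<)K_1(\epsilon r_>)$$

where $r_<$ and $r_>$ are the smaller and the larger of $r_1$ and $r_2$. For $\sigma\ge0$ this gives

$$\int_0^1d\beta\,D_1[\sigma]=2\int dr_1dr_2\;r_1r_2\,\sigma(r_1)\sigma(r_2)\int_0^\infty d\epsilon^2\,\epsilon^4K_1(\epsilon r_1)K_1(\epsilon r_2)\,I_1(\epsilon r_<)K_1(\epsilon r_>)$$

The kernel is positive, so $\int D_1[\sigma]$ increases when $\sigma$ is increased at each $r$. Suppose then that

$$0\le\sigma_F(\tfrac32r)\le\sigma_A(r)\le\tfrac94\,\sigma_F(r)\tag{22}$$

It follows that $\int D_1[\sigma_A]\big/\int D_1[\sigma_F]$ lies between $\frac94$ and $\frac{81}{16}$. Applying (19) to $\sigma_A$, we find $6w_0\le\int\beta g\big/\int\beta q<54$, that is

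$$\boxed{\;0.754<\frac{w_0}{1+w_0}\le f<\frac9{10}\;}\tag{23}$$

The upper bound needs only $0\le\sigma_A\le\frac94\sigma_F$, and this holds for *any* probability distribution of SU(3) colour fields in the proton. For if $3S$ is the trace of the triplet Wilson loop of the dipole, the trace of the octet loop is $9|S|^2-1$. So the $C$-even cross-sections are

$$\sigma_F=2\int d^2b\,\langle1-{\rm Re}\,S\rangle\qquad\qquad\sigma_A=\tfrac94\int d^2b\,\langle1-|S|^2\rangle$$

and $0\le1-|S|^2\le2(1-{\rm Re}\,S)$.

The lower bound does need an assumption, since loops that lie in the centre of SU(3) scatter triplets but not octets. All of (22) holds if $r^2T(b)$ in (5) is replaced by any $\chi(r,b)\ge0$ for which $\chi/r^2$ does not increase with $r$. This is because then $C_A\chi(r,b)\ge C_F\chi(\frac32r,b)$, and because $1-e^{-\chi}$ is concave in $\chi$. The McLerran–Venugopalan model[13], in its usual form $\chi\propto r^2\log(e+1/\Lambda r)$, is an example.

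The lower bound cannot be improved. In (5), put $C_FT(b)=\lambda^2$ and choose a profile whose element of area is proportional to $d\lambda/\lambda^2$ for $|\log\lambda|<L$, in some units. Then $\tilde\sigma\propto\Gamma(-\gamma)\sin(2\nu L)/\nu$, and $|\tilde\sigma|^2/L$ tends to a multiple of a $\delta$-function at $\nu=0$ as $L\to\infty$. The coefficients of $|\tilde\sigma|^2$ in $\int D_1$ and $\int D_2$ are continuous in $\nu$, and are bounded because of (12) and (17). So $f\to w_0/(1+w_0)$. I do not claim that the upper bound is the best possible for positive cross-sections.

*Simple models*

If we take the form $\beta q=C\beta(1-\beta)$ of references [2] and [3] as an approximation to the quark distribution, (6) supplies the gluon distribution that was missing there:

$$\beta g(\beta)=\kappa C\left\{\frac{(1-\beta)(3-\beta)}2+\frac{3\beta^2(3-\beta)}{2(1-\beta)}+\frac{3\beta^2\log\beta}{(1-\beta)^2}\right\}\tag{24}$$

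The curly bracket equals $\frac32$ at $\beta=0$ and behaves as $\frac74(1-\beta)^2$ near $\beta=1$. The average of $w$ is $6\pi^2-56\approx3.22$, so that $f\approx0.88$ for two-gluon exchange.

The Gaussian model provides a check against independent calculations. In that model $\tilde\sigma\propto\Gamma(-\gamma)$ for a uniform profile, so $d\mu\propto(\frac14+\nu^2)(\frac94+\nu^2)\,d\nu/\cosh^3\pi\nu$. Then (8) gives

$$\lim_{\beta\to1}\frac{D_2}{(1-\beta)D_1}=\frac{\int d\mu\,(\frac{25}4+\nu^2)}{4\int d\mu}=\frac{45\pi^2-272}{8\,(3\pi^2-16)}$$

This agrees exactly with the end-point coefficients of reference [8], in whose notation it is $2(a_0+a_1)/b_1$. The interpolating formulae given there yield $\int D_2/\int D_1\approx3.11$, about 1% above the lower limit in (19).

*Scaling violation and charm*

The relation (6) applies to the input distributions, at a scale $Q_0^2$ that (2) does not fix. It is not preserved by the evolution. Its use is that a fit needs only one unknown function of $\beta$ and the constant $\kappa$, in place of two unknown functions. The scaling violations of the diffractive structure function, and the rate for diffractive jet production, then test the dipole picture without any choice of $\sigma_F(r)$. The fitted $\kappa$ would be a measure of multiple scattering, since it falls from $\frac{27}2$ for two-gluon exchange to 6 for Gaussian saturation.

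With leading-order evolution and three flavours,

$$f(Q^2)=\frac{16}{25}+\Big(f(Q_0^2)-\frac{16}{25}\Big)\left[\frac{\alpha_s(Q^2)}{\alpha_s(Q_0^2)}\right]^{50/81}\tag{25}$$

So (23) implies that the gluon fraction falls with $Q^2$ and approaches 64% from above. The H1 collaboration[14] finds about 70%. This comparison is only qualitative, because their analysis is at next-to-leading order and covers a limited range of $\beta$. I have not made a fit to data.

The charm that is produced by photon–gluon fusion is fixed by $g$, and so, through (6), by the light-quark distribution. There can be no relation like (6) for the charm that couples directly to the exchanged gluons. The replacement $\sigma(r)\to\sigma(cr)/c$ leaves $q$ and $g$ unchanged, but by dimensional analysis it has the same effect on that contribution as $m_c\to m_c/c$. To predict it one needs to know the transverse scale of the dipole cross-section, which $q$ and $g$ do not determine.

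## References

1 G Ingelman and P Schlein, Physics Letters B152 (1985) 256

2 P V Landshoff, *Introduction to the pomeron structure function*, talks at Photon '95 and DIS '95 (arXiv, May 1995)

3 A Donnachie and P V Landshoff, Physics Letters B191 (1987) 309

4 J C Collins, Physical Review D57 (1998) 3051

5 A Hebecker, Nuclear Physics B505 (1997) 349; W Buchmüller, T Gehrmann and A Hebecker, Nuclear Physics B537 (1999) 477. For the dipole description of diffraction, see N N Nikolaev and B G Zakharov, Z Physik C53 (1992) 331

6 F Hautmann, Z Kunszt and D E Soper, Nuclear Physics B563 (1999) 153; F Hautmann and D E Soper, hep-ph/0008224

7 K Golec-Biernat and M Wüsthoff, hep-ph/0102093

8 Y Hatta, B-W Xiao and F Yuan, arXiv:2205.08060

9 E Iancu, A H Mueller and D N Triantafyllopoulos, arXiv:2112.06353; S Hauksson, E Iancu, A H Mueller, D N Triantafyllopoulos and S Y Wei, arXiv:2402.14748

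10 A Bialas and R Peschanski, Physics Letters B387 (1996) 405; S Munier, R Peschanski and C Royon, hep-ph/9807488, equations (2.9) and (3.17)

11 I S Gradshteyn and I M Ryzhik, *Table of Integrals, Series and Products*, 6.576.3 and 6.541.1; *NIST Digital Library of Mathematical Functions*, 15.4.20, 15.5.4, 15.5.6 and 15.8.1

12 J G Wan, *Moments of products of elliptic integrals*, arXiv:1101.1132

13 L McLerran and R Venugopalan, Physical Review D49 (1994) 2233

14 H1 collaboration: A Aktas et al, European Physical Journal C48 (2006) 715
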